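# Complete families of punctual complete intersections

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

Let $k$ be an algebraically closed field, $R=k[[x,y]]$, and $\mathfrak m$ the maximal ideal of $R$. The ideals of colength $\ell$ in $R$ are the points of a projective variety $H_\ell$, the reduced punctual Hilbert scheme. The complete intersections, that is, the ideals with two generators, form an open subset $U_\ell$. A limit of complete intersections often needs a third generator, and we are concerned with the families in which this never happens.

**Definition 0.1.** *A complete family of punctual complete intersections is an irreducible closed subvariety $B$ of some $H_\ell$ that is contained in $U_\ell$. It is effective if the $k$-algebras $R/I$, for $I\in B$, are pairwise non-isomorphic.*

The simplest complete intersections are the curvilinear ideals, those not contained in $\mathfrak m^2$.

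**Proposition 0.2. (Briançon, cf. [Br], and [P] in arbitrary characteristic).** *The variety $H_\ell$ is irreducible of dimension $\ell-1$, and the curvilinear ideals form a dense open subset.*

For $\ell\ge2$, the tangent direction defines an affine morphism from this open set to $\mathbf P^1$. A complete family of curvilinear ideals therefore has dimension at most one, and its members are all isomorphic. Benoist found less obvious examples while studying complete families of smooth complete intersections:

**Proposition 0.3. (Benoist, cf. [Be]).** *For $1\le d_1<d_2$, the locus of ideals generated by two coprime forms of degrees $d_1$ and $d_2$ contains complete curves.*

His curves are linear sections of a compactification whose boundary has codimension two, and this method does not give surfaces. The same difficulty arises in $H_\ell$. For $\ell\geq3$, the ideals $\mathfrak mI$, with $I$ curvilinear of colength $\ell-2$, need three generators and fill a subset of codimension two. Its closure meets every linear section of dimension two. This leaves the following questions.

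**Question I.** *Is there a complete family of punctual complete intersections of dimension two?*

**Question II.** *Are there such families of arbitrarily large dimension?*

**Question III.** *Are there effective ones of arbitrarily large dimension?*

We answer all three affirmatively in every characteristic $p>0$ (Theorems 1.4 and 2.5). We obtain dimension $n$ already in colength $p^n$, and this is optimal among families stable under the diagonal torus (1.6). Our method does not apply in characteristic zero, where we leave the questions open.

The first section studies the ideals generated by additive polynomials, which define the infinitesimal subgroup schemes of $\mathbf G_a^2$. They are cut out in $H_{p^n}$ by a rank condition. The algebra of additive polynomials goes back to Ore [O], and it is classical that finite group schemes are complete intersections (cf. [DG] III §3). For $n=1$ we recover the pencil of subgroups $\alpha_p\subset\alpha_p^2$ used by Moret-Bailly [MB]. Families of non-reduced subgroup schemes inside Hilbert schemes also appear in Kreidl's work on the affine Grassmannian [Kr].

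These families contain only finitely many isomorphism classes. The second section makes them effective by pulling them back along a perturbation of a Frobenius map. The perturbation forces any isomorphism between two members to preserve, to high order, a plane curve with very few symmetries.

**Notations.** From now on $k$ has characteristic $p>0$, and isomorphisms of algebras are $k$-linear. The order of an ideal $I$ is the largest $e$ with $I\subset\mathfrak m^e$. An ideal of colength $\ell$ contains $\mathfrak m^\ell$. If $I,I'\subset\mathfrak m^2$, every isomorphism $R/I\simeq R/I'$ lifts to an automorphism $g$ of $R$ with $g(I)=I'$.

For a power $q$ of $p$, we write $I^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $I$. The Frobenius map of $R$ is finite and free. Hence $I\mapsto I^{[q]}$ is injective, commutes with finite intersections, and multiplies colengths by $q^2$.

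## 1. The variety of additive ideals.

Let $D$ be the vector space of additive polynomials, with basis $x^{p^a},y^{p^a}$ for $a\ge0$. Let $D_e$ be the subspace spanned by the basis elements with $a\ge e$. As $k$ is perfect, $D_e$ is the set of $p^e$-th powers of elements of $D$.

**Definition 1.1.** *An ideal of finite colength is additive if it is generated by elements of $D$. We write $X_n$ for the set of additive ideals of colength $p^n$, and $C_n\subset X_n$ for the set of ideals*
$$(z,\,w^{p^n}),\qquad z\in D,\quad w\in\{x,y\},\quad (z,w)=\mathfrak m.$$

In particular $C_0=\{\mathfrak m\}$.

**Lemma 1.2.** *Let $N$ be a subspace of $D$ that is stable under $f\mapsto f^p$ and contains some $D_e$. There are integers $i,j\ge0$ and an ideal $J\in C_i$ such that*
$$NR=J^{[p^j]},\qquad \dim D/N=i+2j.$$
*In particular, $NR$ has two generators and colength $p^{\dim D/N}$.*

**Proof.** Let $j$ be the largest integer with $N\subset D_j$, and set $N_0=\{f\in D\mid f^{p^j}\in N\}$. This subspace is stable under $p$-th powers and contains $D_e$. We have
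$$NR=(N_0R)^{[p^j]},\qquad \dim D/N=2j+\dim D/N_0.$$

By the choice of $j$, some $z\in N_0$ has a nonzero linear part. Choose $w\in\{x,y\}$ with $(z,w)=\mathfrak m$. The elements $z^{p^a},w^{p^a}$ with $a<e$ form a basis of $D/D_e$. Thus $N_0$ is spanned by $D_e$, the $z^{p^a}$, and $N_1=N_0\cap k[w]$.

Let $f$ be a nonzero element of $N_1$ of smallest order $p^i$; then $i\le e$. For $a\ge i$, the lowest term of $f^{p^{a-i}}$ is a nonzero multiple of $w^{p^a}$. Descending induction from $a=e$ shows that $w^{p^a}\in N_1$ for all $a\ge i$. Hence the $w^{p^a}$ with $a<i$ form a basis of $D/N_0$. Finally $D_eR=(z^{p^e},w^{p^e})$, so $N_0R=(z,w^{p^i})$. ∎

**Proposition 1.3.** *The set $X_n$ is closed in $H_{p^n}$ and contained in $U_{p^n}$. Its members are the ideals $J^{[p^j]}$ with $0\le 2j\le n$ and $J\in C_{n-2j}$. Such an ideal has order $p^j$.*

**Proof.** Let $I\in H_{p^n}$, so that $I\supset D_n$. Let $e(I)$ be the rank of the natural map
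$$D/D_n\longrightarrow R/I.$$
By 1.2, the ideal $(D\cap I)R$ has colength $p^{e(I)}$. It is contained in $I$, so $e(I)\ge n$, with equality exactly when $I$ is additive.

These maps are the fibres of a morphism of vector bundles on $H_{p^n}$. The set $X_n$ is the locus where this morphism has rank at most $n$, so it is closed. The other assertions follow from 1.2. ∎

**Theorem 1.4.** *The variety $X_n$ is irreducible of dimension $n$. It is therefore a complete family of dimension $n$ of punctual complete intersections of colength $p^n$.*

**Proof.** We may assume $n\geq1$. The ideals
$$\bigl(y-a_0x-a_1x^p-\dots-a_{n-1}x^{p^{n-1}},\ x^{p^n}\bigr)$$
define an injective morphism $\mathbf A^n\to X_n$. By the proof of 1.2, its image consists of the members of $C_n$ for which one can take $w=x$. Exchanging $x$ and $y$ gives a second such morphism. The two images cover $C_n$, and their intersection is the dense subset $a_0\ne0$ of each. So $C_n$ is irreducible of dimension $n$.

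It remains to see that $C_n$ is dense. Consider a member $(z^{p^j},w^{p^{i+j}})$ of $X_n$, where $j\ge1$ and $i+2j=n$. For $t\in k$, put
$$I_t=\bigl(z^{p^j},\ w^{p^{i+j}}-t\,z^{p^{j-1}}\bigr).$$
This family is flat, since the monomials $z^aw^b$ with $a<p^j$ and $b<p^{i+j}$ give a basis of every quotient. It lies in $X_n$, and $I_t$ has order $p^{j-1}$ for $t\ne0$. We conclude by induction on $j$. ∎

**Example 1.5.** Write $\lambda=ax+by$. The surface $X_2$ consists of the ideals
$$(x^p+b^p\lambda,\ y^p-a^p\lambda),\qquad (a,b)\in k^2,$$
together with the ideals $(\lambda)+\mathfrak m^{p^2}$ for $\lambda\ne0$. Its only non-curvilinear member is $(x^p,y^p)$.

The variety $X_n$ is stable under linear changes of coordinates. The next bound is therefore attained for $\ell=p^n$.

**Proposition 1.6.** *Let $B\subset U_\ell$ be a complete family stable under the diagonal torus of $GL_2$. Then $\dim B$ is smaller than the number of divisors of $\ell$.*

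**Proof.** The fixed points in $U_\ell$ are the ideals $(x^a,y^b)$ with $ab=\ell$. The variety $H_\ell$ embeds equivariantly in a projective space. It is thus enough to show that a stable closed subvariety of dimension $d$ of that space contains at least $d+1$ fixed points.

Choose a one-parameter subgroup with the same fixed points as the torus. Among the torus eigencoordinates that are not identically zero on the subvariety, take one of lowest weight. A general point flows to a fixed point at which this coordinate is nonzero. If $d>0$, the coordinate vanishes on a stable subvariety of dimension $d-1$, to which induction applies. ∎

## 2. Effective families.

By 1.3, every algebra in the family $X_n$ is isomorphic to some $k[z,w]/(z^{p^j},w^{p^{n-j}})$. We now separate the members by a substitution.

**Definition 2.1.** *An endomorphism $\varphi$ of the local $k$-algebra $R$ is admissible of order $d\ge2$ if $\varphi(x)\equiv x^d$ and $\varphi(y)\equiv y^d$ modulo $\mathfrak m^{d+1}$. For an ideal $I$, we then put $\varphi^*I=\varphi(I)R$.*

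Such a $\varphi$ makes $R$ a free module of rank $d^2$ over itself. So $\varphi^*$ defines an injective morphism $H_\ell\to H_{d^2\ell}$, which sends $U_\ell$ into $U_{d^2\ell}$. It also commutes with Frobenius powers.

**Lemma 2.2.** *For every $M\ge2$ there are a nonzero polynomial $r\in\mathfrak m$ and an integer $q_0$ with the following property. Let $g$ be an automorphism of $R$, let $\lambda,\lambda'$ be nonzero linear forms, and let $u$ be a unit. If*
$$g(r\lambda)\equiv u\,r\lambda'\pmod{\mathfrak m^{q_0}},$$
*then $g$ is the identity modulo $\mathfrak m^M$.*

**Proof.** Put $N=M+2$ and choose $N$ distinct scalars $c$. Enumerate the $2N$ polynomials $y-cx$ and $y-cx-x^2$ as $f_1,\dots,f_{2N}$. They are pairwise non-associate primes of $R$. Set
$$r=\prod_{t=1}^{2N}f_t^{2t}.$$

Suppose first that $g(r\lambda)=u\,r\lambda'$ exactly, allowing $\lambda$ and $\lambda'$ to be any series of order one. In both $r\lambda$ and $r\lambda'$, the prime $f_t$ has multiplicity $2t$ or $2t+1$, and any prime other than the $f_t$ has multiplicity at most one. Hence $g(f_t)$ is associate to $f_t$ for every $t$.

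Write $X=g(x)$ and $Y=g(y)$. For each chosen $c$ we have
$$A:=xY-yX=x(Y-cX)-X(y-cx),$$
$$A':=x(Y-X^2)-X(y-x^2)=x(Y-cX-X^2)-X(y-cx-x^2).$$
Each of $A$ and $A'$ is thus divisible by $N$ distinct primes, and lies in $\mathfrak m^N$. Since $A-A'=xX(X-x)$, we get $X-x\in\mathfrak m^{N-2}$. The equality $x(Y-y)=A+y(X-x)$ then gives $Y-y\in\mathfrak m^{N-2}$. This settles the exact case.

For the general case we use Artin's strong approximation theorem ([A], Theorem 6.1). Given a system of polynomial equations over $k[x,y]$ and an integer $M$, it provides $q_0$ such that every solution modulo $\mathfrak m^{q_0}$ is congruent modulo $\mathfrak m^M$ to an exact solution in $R$. Apply it to
$$r(X,Y)\,(\alpha X+\beta Y)=u\,r(x,y)\,(\alpha'x+\beta'y),$$
in the unknowns $X,Y,u,\alpha,\beta,\alpha',\beta'$. Our hypothesis gives an approximate solution. As $M\ge2$, in the nearby exact solution $(X,Y)$ still defines an automorphism, $u$ is a unit, and $\alpha X+\beta Y$ and $\alpha'x+\beta'y$ have order one. The exact case applies to this automorphism, which agrees with $g$ modulo $\mathfrak m^M$. ∎

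Next we record an element $h$ of $R$ in a complete intersection. Fix a power $q$ of $p$. Let $K=(P,Q)\subset\mathfrak m^2$ have finite colength, let $s$ generate the socle of $R/K$, and put
$$K^+=(K:\mathfrak m)=(P,Q,s).$$
For $h\in\mathfrak m\setminus\mathfrak m^{[q]}$, we call an ideal $L=(P_1,Q_1)$ a *$(K,h)$-perturbation* if
$$P_1\equiv P^q+h\,s^q,\qquad Q_1\equiv Q^q\pmod{\mathfrak mK^{[q]}}.$$

**Proposition 2.3.** *Let $L$ be a $(K,h)$-perturbation and $L'$ a $(K',h')$-perturbation, for the same $q$. Let $g$ be an automorphism of $R$ with $g(L)=L'$. Then $g(K^+)=K'^+$, and $g(h)\equiv uh'$ modulo $\mathfrak m^{[q]}$ for some unit $u$.*

**Proof.** Write $P=ax+by$ and $Q=a'x+b'y$, with coefficients in $\mathfrak m$. Then $K^+=(P,Q,ab'-a'b)$ is the ideal of maximal minors of
$$\begin{pmatrix}a&a'&-y\\ b&b'&x\end{pmatrix}.$$
All entries lie in $\mathfrak m$, so the Hilbert–Burch resolution is minimal. Therefore $P,Q,s$ is a basis of $K^+/\mathfrak mK^+$.

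Put $T=R/\mathfrak m^{[q]}$. By flatness of Frobenius,
$$W=(K^+)^{[q]}\big/\mathfrak m^{[q]}(K^+)^{[q]}$$
is a free $T$-module with basis $P^q,Q^q,s^q$. The $k$-span $W_0$ of this basis is the set of classes of $q$-th powers of elements of $K^+$, so it depends only on $K^+$.

The coefficients of $P^q,Q^q$ in $P_1,Q_1$ form a matrix congruent to the identity modulo $\mathfrak m$. Inverting it, we see that the image of $L$ in $W$ is generated by two vectors
$$(1,0,h_1),\qquad(0,1,h_2),\qquad\text{with } (h_1,h_2)T=hT.$$
We use this to recover $K^+$ and $hT$ from $L$.

1) *The ideal $K^+$ is the smallest ideal $\mathfrak a$ such that $L\subset\mathfrak a^{[q]}$.* (This is the Frobenius root of $L$ in the sense of [BMS].)

Clearly $L\subset(K^+)^{[q]}$. Suppose $L\subset\mathfrak a^{[q]}$. Replacing $\mathfrak a$ by $\mathfrak a\cap K^+$, we may assume $\mathfrak a\subset K^+$. If the inclusion is strict, Nakayama's lemma places the image of $\mathfrak a$ in a hyperplane of $K^+/\mathfrak mK^+$. There is then a nonzero $(c_1,c_2,c_3)\in k^3$ with
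$$c_1+c_3h_1=c_2+c_3h_2=0\quad\text{in }T.$$
Since $h_1,h_2\in\mathfrak mT$, we get $c_1=c_2=0$. Since $hT\neq0$, we get $c_3=0$, a contradiction.

2) *The ideal $hT$ is the smallest proper ideal $\mathfrak b$ of $T$ such that the image of $L$ in $W/\mathfrak bW$ is generated by elements of $W_0$.*

Reduction modulo $\mathfrak m$ shows that an element of $W_0$ lying in this image has third coordinate zero. Such elements generate the image if and only if $h_1,h_2\in\mathfrak b$.

Both descriptions are compatible with automorphisms of $R$. Hence $g(K^+)=K'^+$ and $g(h)T=h'T$. In a local ring, two generators of a principal ideal differ by a unit. ∎

**Proposition 2.4.** *For every $n\geq0$ there is an admissible endomorphism $\varphi$ with the following property: if $i\le n$ and $J,J'$ are distinct members of $C_i$, then $R/\varphi^*J$ and $R/\varphi^*J'$ are not isomorphic.*

**Proof.** We use induction on $n$. For $n=0$, any admissible endomorphism will do. Let $n\ge1$, and let $\varphi$, of order $d$, have the property for all $i<n$.

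Put $\nu=p^n$, $F=\varphi(x)$ and $G=\varphi(y)$. Let $\delta$ generate the socle of $R/(F,G)$. Take $r$ and $q_0$ from 2.2 with $M=d^2\nu$, and choose a power $q$ of $p$ with $q\ge q_0$ and $q>1+\deg r$. Define
$$\rho_1=(\delta G^{\nu-1})^q\,rx,\qquad \rho_2=(\delta F^{\nu-1})^q\,ry,$$
$$\psi(x)=F^q+\rho_1,\qquad \psi(y)=G^q+\rho_2.$$
Both $\rho_1$ and $\rho_2$ have order greater than $dq$, so $\psi$ is admissible of order $dq$. We show that it has the required property.

Let $f\mapsto f^\sigma$ be the ring automorphism of $R$ that fixes $x,y$ and raises coefficients to the power $q$. It permutes each $C_i$. For $f\in D$, additivity gives
$$\psi(f^\sigma)=\varphi(f)^q+f^\sigma(\rho_1,\rho_2).\tag{$*$}$$
Given $J=(z,w^{p^i})\in C_i$, put
$$P=\varphi(z),\qquad Q=\varphi(w)^{p^i},\qquad K=\varphi^*J=(P,Q),\qquad L=\psi^*(J^\sigma).$$
Define $K'$ and $L'$ in the same way from $J'\in C_i$. All these ideals lie in $\mathfrak m^2$. We assume that $g(L)=L'$ for an automorphism $g$ of $R$, and we must prove that $J=J'$.

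*Suppose $i<n$.* Then $p^i\le\nu-1$, so $\mathfrak m^{\nu-1}\subset J$ and $\rho_1,\rho_2\in\mathfrak mK^{[q]}$. By $(*)$ and Nakayama's lemma, $L=K^{[q]}$, and likewise $L'=K'^{[q]}$. Hence $g(K)=K'$, and the induction hypothesis gives $J=J'$.

*Suppose $i=n$.* The socle of $R/J$ is generated by $w^{\nu-1}$. By flatness of $\varphi$, multiplication by $\varphi(w)^{\nu-1}$ embeds $R/(F,G)$ in $R/K$. So
$$s=\delta\,\varphi(w)^{\nu-1}$$
generates the socle of $R/K$.

Let $ax+by$ be the linear part of $z$. Write $x\equiv\alpha w$ and $y\equiv\beta w$ modulo $J+\mathfrak m^2$, with $\alpha,\beta\in k$. The pair $(\alpha,\beta)$ is a nonzero multiple of $(b,-a)$. Modulo $J$ we have
$$x^{\nu-1}\equiv\alpha^{\nu-1}w^{\nu-1},\qquad y^{\nu-1}\equiv\beta^{\nu-1}w^{\nu-1}.$$
Consequently
$$\rho_1\equiv\beta^{q(\nu-1)}s^q\,rx,\qquad \rho_2\equiv\alpha^{q(\nu-1)}s^q\,ry\pmod{\mathfrak mK^{[q]}}.$$
As $s^2\in K$, the squares of $\rho_1$ and $\rho_2$ belong to $\mathfrak mK^{[q]}$. Formula $(*)$ now gives
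$$\psi(z^\sigma)\equiv P^q+r\lambda\,s^q,\qquad \psi(w^\nu)\equiv Q^q\pmod{\mathfrak mK^{[q]}},$$
where
$$\lambda=(a\beta^{\nu-1})^q\,x+(b\alpha^{\nu-1})^q\,y.$$
The coefficients of $\lambda$ are nonzero multiples of $a^{q\nu}$ and $b^{q\nu}$, so $\lambda\ne0$. The polynomial $r\lambda$ has degree less than $q$, so it does not belong to $\mathfrak m^{[q]}$. Thus $L$ is a $(K,r\lambda)$-perturbation. In the same way, $L'$ is a $(K',r\lambda')$-perturbation for a nonzero linear form $\lambda'$.

By 2.3, we have $g(K^+)=K'^+$, and $g(r\lambda)\equiv u\,r\lambda'$ modulo $\mathfrak m^{q_0}$ for some unit $u$. By 2.2, $g$ is the identity modulo $\mathfrak m^M$. The ideal $K$ has colength $M$, so $K^+$ contains $\mathfrak m^M$ and is preserved by $g$. Therefore $K^+=K'^+$, and
$$\varphi^*(J+J')=K+K'\subset K^+.$$
If $J\ne J'$, the ideal on the left has colength at most $d^2(\nu-1)$, while $K^+$ has colength $d^2\nu-1$. This is impossible, since $d\ge2$. ∎

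**Theorem 2.5.** *Let $k$ be an algebraically closed field of positive characteristic. For every $n$ there is an effective complete family of punctual complete intersections of dimension $n$. In other words, some irreducible projective variety of dimension $n$ carries a finite flat family of pairwise non-isomorphic algebras $k[[x,y]]/(f_1,f_2)$.*

**Proof.** Let $\varphi$, of order $d$, be given by 2.4. Let $B$ be the image of $X_n$ under the injective morphism $\varphi^*$. By 1.4, $B$ is an irreducible closed subvariety of dimension $n$ of $H_{d^2p^n}$, contained in $U_{d^2p^n}$.

Let $I=J^{[p^j]}$ and $I'=J'^{[p^{j'}]}$ be members of $X_n$, written as in 1.3. Suppose that $R/\varphi^*I\simeq R/\varphi^*I'$. Some automorphism $g$ of $R$ then satisfies
$$g(\varphi^*J)^{[p^j]}=(\varphi^*J')^{[p^{j'}]}.$$
The ideals $J$ and $J'$ have order one, so $\varphi^*J$ and $\varphi^*J'$ have order $d$. Comparing the orders of the two sides gives $j=j'$. It follows that $g(\varphi^*J)=\varphi^*J'$, with $J,J'\in C_{n-2j}$. By 2.4 we have $J=J'$, and so $I=I'$. ∎

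## References.

[A] Artin M., Algebraic approximation of structures over complete local rings, Publ. Math. IHÉS 36, 23–58 (1969).

[Be] Benoist O., On the birational geometry of the parameter space for codimension 2 complete intersections, arXiv:1212.4862.

[BMS] Blickle M., Mustață M. and Smith K. E., Discreteness and rationality of F-thresholds, Michigan Math. J. 57, 43–61 (2008).

[Br] Briançon J., Description de $\mathrm{Hilb}^n\,\mathbf C\{x,y\}$, Invent. Math. 41, 45–89 (1977).

[DG] Demazure M. and Gabriel P., Groupes algébriques, Tome I, Masson and North-Holland, 1970.

[Kr] Kreidl M., Demazure resolutions as varieties of lattices with infinitesimal structure, arXiv:0907.3855.

[MB] Moret-Bailly L., Familles de courbes et de variétés abéliennes sur $\mathbf P^1$, Astérisque 86 (1981).

[O] Ore O., On a special class of polynomials, Trans. Amer. Math. Soc. 35, 559–584 (1933).

[P] Premet A., Nilpotent commuting varieties of reductive Lie algebras, Invent. Math. 154, 653–683 (2003).
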